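\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\begin{document}
\title{Fibre-like toric Fano manifolds of prime dimension, and Fano models of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We give a smooth toric Fano variety of dimension $23$ and Picard number $7$ which is the general fibre of a Mori fibre space. In \cite{CFST1}, Codogni, Fanelli, Svaldi and Tasin call such a fibre \emph{fibre-like}, and list the smooth toric examples of dimension at most eight. In \cite{CFST2} they conjecture that if $d$ is an odd prime, the only fibre-like smooth toric Fano varieties of dimension $d$ are $\PP^d$ and $(\PP^1)^d$. Our example disproves this. We will show that the conjecture in fact fails for a set of primes $d$ of density one. We do not determine the exact set of primes for which it fails.

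A second use of the same construction concerns a torus $T$ over an arbitrary field $k$. It is known that $T$ has a smooth projective equivariant compactification (see \cite{CHS}). Voskresenski\u{\i} and Klyachko \cite{VK} studied tori for which this compactification can be taken to be Fano. We will show that up to stable birational equivalence there is no restriction: every torsor under every torus is stably birational to a smooth Fano variety. It follows that over any number field, every finite abelian group is $\Br X/\Br k$ for a smooth Fano variety $X$. Over $\C$, Ottem and Rennemo \cite{OR} have constructed smooth Fano varieties with Brauer group $\Z/2$. Our classes vanish over $\bar k$, so they do not bear on the complex case.

Both constructions repeat the homogeneous coordinates of a toric variety. This operation is the canonical extension of Ewald \cite{E}, studied as the simplicial wedge in \cite{BBCG} and \cite{CP}. The varieties to which we apply it in Section 3 are those of Voskresenski\u{\i} and Klyachko \cite{VK}. Their polytopes are the central transportation polytopes of Klee and Witzgall \cite{KW}; see also \cite{AH} for toric Fano varieties attached to quivers.

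A \emph{Fano manifold} is a smooth, projective, geometrically integral variety $X$ with $-K_X$ ample. Write $\rho(X)$ for its Picard number and $\one$ for the vector $(1,\dots,1)$. The \emph{support} of a vector is the set of indices of its nonzero coordinates. Densities are natural densities in the set of all primes. We use \cite{F} for standard facts on toric varieties. The ground field is $\C$ until Section 5.

\section{The polytope construction}
Let $A$ be a lattice of rank $\rho$, and let $(w_i)_{i\in I}$ be a family of $n$ elements generating $A$, with repetitions allowed. Let $w:\Z^I\to A$ send the $i$th basis vector to $w_i$. Set $M=\ker w$, and
\[
P=\Bigl\{x\in\R^I : x_i\ge 0 \text{ for all } i,\quad \sum x_iw_i=\sum w_i\Bigr\}.
\]
A point $x$ of $P$ is a vertex exactly when the $w_i$ with $i$ in the support of $x$ form a linearly independent family. We assume that
\begin{enumerate}
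\item[(a)] $P$ is bounded;
\item[(b)] if $J$ is the support of a vertex, then $(w_i)_{i\in J}$ is a $\Z$-basis of $A$;
\item[(c)] each coordinate $x_i$ vanishes at some vertex.
\end{enumerate}

Let $v_i$ be the restriction of the $i$th coordinate to $M$. Then
\begin{equation}\label{anti}
P-\one=\{u\in M\otimes\R : \langle u,v_i\rangle\ge -1 \text{ for all } i\}
\end{equation}
is a polytope of dimension $n-\rho$ with the origin in its interior. Let $X$ be the toric variety of its normal fan.

\begin{prop}\label{fano}
$X$ is a Fano manifold of dimension $n-\rho$. Its invariant prime divisors $D_i$ are indexed by $I$, and $D_i\mapsto w_i$ gives an isomorphism $\Pic X\cong A$.
\end{prop}

\begin{proof}
Let $x$ be a vertex with support $J$. By (b), $x$ is integral and the projection $M\to\Z^{I\setminus J}$ is an isomorphism. Thus the $v_i$ with $i\notin J$ form a basis of the dual of $M$. They are the normals of the inequalities which are equalities at $x$, so they generate the normal cone at $x$. Therefore $X$ is smooth and projective.

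By (c) each $v_i$ belongs to such a basis, so $v_i$ is primitive and $x_i=0$ defines a facet. Distinct indices give distinct facets, since at a vertex where $x_i=x_j=0$ the vectors $v_i$ and $v_j$ are independent. Hence the $v_i$ are exactly the generators of the rays, and $\Pic X=\Z^I/M=A$.

Finally, (\ref{anti}) is the polytope of the divisor $\sum D_i=-K_X$. Its normal fan is the fan of $X$, so $-K_X$ is ample.
\end{proof}

The same fan defines a Fano manifold over any field.

Suppose a finite group $G$ acts on $I$ and on $A$, with $gw_i=w_{gi}$. Then $G$ preserves $M$ and $P$, so it acts on $X$ and permutes the $D_i$. The next statement is a case of the criterion in \cite{CFST1}; we include the proof.

\begin{lemma}\label{mfs}
If $G$ is transitive on $I$, there is a smooth Mori fibre space over a curve, all of whose fibres are isomorphic to $X$. In particular $X$ is fibre-like.
\end{lemma}

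\begin{proof}
Every finite group is a quotient of the fundamental group of a curve of large genus, so $G$ acts freely on some smooth projective curve $B$. Set $Z=(X\times B)/G$. Then $Z$ is smooth and projective, and $Z\to B/G$ is a smooth morphism with fibres $X$. Thus $-K_Z$ is relatively ample.

The space $(\Pic X\otimes\Q)^G$ is a quotient of $(\Q^I)^G=\Q$ and contains $K_X$, so it has dimension one. Since $H^1(X,\mathcal{O}_X)=0$, we have $\Pic(X\times B)=\Pic X\oplus\Pic B$. Taking invariants gives $\rho(Z)=2$, so the relative Picard number is one.
\end{proof}

\section{The varieties $X(a,b,m)$}
Let $a,b\ge2$ be coprime integers and let $m\ge1$. Write $e_1,\dots,e_a$ and $f_1,\dots,f_b$ for the standard bases of $\Z^a$ and $\Z^b$. Set
\[
\begin{array}{rl}
A&=\bigl\{\sum r_ie_i+\sum s_jf_j : \sum r_i=\sum s_j\bigr\},\\[3pt]
I&=\{1,\dots,a\}\times\{1,\dots,b\}\times\{1,\dots,m\},\\[3pt]
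w_{ijl}&=e_i+f_j .
\end{array}
\]
Then $A$ has rank $a+b-1$, and $P$ consists of the nonnegative arrays $(x_{ijl})$ with
\begin{equation}\label{sums}
\sum_{j,l}x_{ijl}=bm \quad\text{for each } i,\qquad
\sum_{i,l}x_{ijl}=am \quad\text{for each } j.
\end{equation}
The group $G=S_a\times S_b\times S_m$ acts compatibly on $I$ and $A$, and is transitive on $I$. We regard $I$ as the set of edges of a bipartite graph on the nodes $e_i$ and $f_j$, with $m$ edges joining each $e_i$ to each $f_j$.

\begin{claim}
The $w_{ijl}$ along a spanning tree form a basis of $A$.
\end{claim}

Given an element of $A$ and a leaf of the tree, subtract a multiple of the vector on the edge at that leaf so that the coordinate of the leaf becomes zero. Remove the leaf and repeat. When one node remains its coordinate is also zero, because $\sum r_i=\sum s_j$. Thus the $a+b-1$ vectors generate $A$, and so they form a basis.

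\begin{claim}
Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} hold.
\end{claim}

Condition (a) follows from (\ref{sums}).

For (b) we use the argument for transportation polytopes \cite{KW}. Let $J$ be the support of a vertex $x$, viewed as a graph on all $a+b$ nodes. The alternating sum of the $w_{ijl}$ around a cycle is zero, including the case of two parallel edges. Therefore $J$ is a forest. Suppose a component of $J$ contains $a'$ of the $e_i$ and $b'$ of the $f_j$. Adding the coordinates of $x$ over this component in two ways gives
\[
a'bm=b'am.
\]
Since $a$ and $b$ are coprime and the component is not empty, $(a',b')=(a,b)$. Thus $J$ is a spanning tree, and (b) follows from Claim 1.

Since $abm>a+b-1$, some coordinate vanishes at $x$. As $G$ preserves $P$ and is transitive on the coordinates, (c) follows.

Write $X(a,b,m)$ for the resulting variety. Proposition \ref{fano} and Lemma \ref{mfs} give the following.

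\begin{prop}\label{example}
$X(a,b,m)$ is a fibre-like toric Fano manifold with
\[
\dim X(a,b,m)=abm-a-b+1,\qquad \rho\bigl(X(a,b,m)\bigr)=a+b-1.
\]
\end{prop}

For $m=1$ this is the variety of \cite{VK}. Its dimension $(a-1)(b-1)$ is always even, since $a$ and $b$ are coprime. Increasing $m$ leaves the Picard number fixed and moves the dimension along an arithmetic progression, which may contain odd primes.

\section{The prime dimensions}
Suppose $a\ge3$ and $b\ge5$, and let $d$ and $\rho$ be the dimension and Picard number of $X(a,b,m)$. Then
\[
d-\rho\ \ge\ ab-2a-2b+2=(a-2)(b-2)-2>0.
\]
Thus $1<\rho<d$, and $X(a,b,m)$ is neither $\PP^d$ nor $(\PP^1)^d$. For example:
\[
\begin{array}{c|ccc}
(a,b,m)&(3,5,2)&(3,5,4)&(5,7,2)\\ \hline
d&23&53&59\\
\rho&7&7&11
\end{array}
\]

\begin{thm}
There is a fibre-like toric Fano manifold of dimension $d$, other than $\PP^d$ and $(\PP^1)^d$, for every prime $d\equiv 8\pmod{15}$. The set of all primes $d$ for which such a manifold exists has density one.
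\end{thm}

\begin{proof}
The first statement holds because $X(3,5,m)$ has dimension $15m-7$.

For the second, let $S$ be the set of primes for which no such manifold exists. Fix an odd prime $a$ and a residue $c\not\equiv0,1\pmod a$. Let $b_1<b_2<\cdots$ be the primes greater than $a$ which are congruent to $1-c$ modulo $a$. By Dirichlet's theorem, $\sum 1/b_j$ diverges.

Suppose $d$ is a prime such that, for some $j$,
\[
d\equiv c\pmod a,\qquad d\equiv 1-a\pmod{b_j}.
\]
Then $d+a+b_j-1$ is divisible by both $a$ and $b_j$, so it equals $ab_jm$ for an integer $m\ge1$. The variety $X(a,b_j,m)$ has dimension $d$, and therefore $d\notin S$.

Thus a prime of $S$ which is congruent to $c$ modulo $a$ avoids the class $1-a$ modulo every $b_j$. This class is nonzero, since $b_j>a$. By the prime number theorem for arithmetic progressions, applied to the modulus $ab_1\cdots b_t$, these primes have upper density at most
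\[
\frac{1}{a-1}\prod_{j=1}^{t}\Bigl(1-\frac{1}{b_j-1}\Bigr).
\]
The product tends to zero as $t$ increases.

Only the class $1$ modulo $a$ remains, so $S$ has upper density at most $1/(a-1)$. Since $a$ was any odd prime, $S$ has density zero.
\end{proof}

\section{The Fano model of a torus}
Now let $k$ be any field and $T$ a torus over $k$ of positive dimension. Let $K/k$ be a finite Galois extension splitting $T$, set $G=\Gal(K/k)$, and let $M_T$ be the character lattice of $T$. We will use the following.

\begin{lemma}[Brylinski, K\"unnemann; see \cite{CHS}]
A lattice with an action of a finite group carries a smooth projective fan which is invariant under the group.
\end{lemma}

Choose such a fan in the dual of $M_T$, and let $Y$ be its toric variety over $K$. Write $E_1,\dots,E_s$ for the invariant prime divisors of $Y$, and $w_1,\dots,w_s$ for their classes in $A=\Pic Y$. We have an exact sequence of $G$-lattices
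\[
0\to M_T\to\Z^s\to A\to0.
\]

Some ample invariant divisor on $Y$ has a polytope with an interior lattice point. After translating this point to the origin, all coefficients of the divisor are positive. The sum of its conjugates under $G$ is an ample divisor
\[
L=\sum_{i=1}^{s}m_iE_i,\qquad m_i\ge1,\quad m_{gi}=m_i .
\]
The polytope of $L$ may be identified with
\[
Q=\Bigl\{y\in\R^s : y_i\ge0,\quad \sum y_iw_i=\sum m_iw_i\Bigr\}.
\]
Since $L$ is ample, the vertices of $Q$ correspond to the maximal cones $\sigma$, and the vertex for $\sigma$ has $y_i=0$ exactly for the rays of $\sigma$. Since $\sigma$ is smooth, the remaining $w_i$ form a basis of $A$.

We now repeat the class $w_i$ exactly $m_i$ times. That is, set
\[
I=\{(i,l): 1\le i\le s,\ 1\le l\le m_i\},\qquad w_{il}=w_i,\qquad g(i,l)=(gi,l),
\]
and form $M$ and $P$ as in Section 2. Define $\pi:\R^I\to\R^s$ by $\pi(x)_i=\sum_l x_{il}$. Let $\iota$ be the section of $\pi$ which puts $y_i$ in position $(i,1)$ and zero in the other positions. Both maps are integral and commute with $G$.

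\begin{claim}
Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} hold.
\end{claim}

The polytope $P$ is the set of $x\ge0$ with $\pi(x)\in Q$, so it is bounded.

Let $x$ be a vertex of $P$. The $w_{il}$ on its support are independent, so for each $i$ at most one $x_{il}$ is nonzero, and $\pi(x)$ is a vertex of $Q$. The supports of $x$ and $\pi(x)$ therefore carry the same family of classes, which is a basis of $A$. This gives (b).

Given $i$, choose a vertex $y$ of $Q$ with $y_i=0$. Then $\iota(y)$ is a vertex of $P$ at which every $x_{il}$ vanishes. This gives (c).

\begin{claim}
The $k$-torus with character lattice $M$ is $T\times R$, where $R$ is an open subset of an affine space over $k$.
\end{claim}

The maps $\pi$ and $\iota$ give a decomposition of $G$-lattices $M=M_T\oplus F$, where $F$ is the kernel of $\pi$ on $\Z^I$. If $\epsilon_{il}$ denotes the standard basis of $\Z^I$, then $F$ has the basis $\epsilon_{il}-\epsilon_{i1}$, $l\ge2$, and $G$ permutes this basis. Hence the torus $R$ with character lattice $F$ is the group of units of an \'etale $k$-algebra, which is open in the affine space of that algebra.

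\begin{thm}\label{tori}
Let $V$ be a torsor under a torus $T$ over a field $k$. Then for some $N$, the variety $V\times\PP^N$ is $k$-birational to a Fano manifold which becomes toric over a splitting field of $T$.
\end{thm}

\begin{proof}
By Claim 3 and Proposition \ref{fano}, the polytope $P$ defines a Fano manifold $X_K$ over $K$, with open torus $(T\times R)_K$.

By Hilbert's Theorem 90, the $(T\times R)$-torsor $V\times R$ is trivial over $K$. It is therefore given by a semilinear action of $G$ on $(T\times R)_K$, in which each element acts by its usual action followed by a translation. The usual action extends to $X_K$ because $G$ preserves $P$, and translations extend because $X_K$ is toric.

Since $X_K$ is projective, it descends to a variety $X$ over $k$ which contains $V\times R$ as a dense open subset. Smoothness, and ampleness of $-K_X$, can be checked over $K$. The theorem now follows from Claim 4.
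\end{proof}

\section{The Brauer group of $X$}
Let $k$ be a number field. The following lemma computes the Brauer group of the model just constructed when $V=T$.

\begin{lemma}[Voskresenski\u{\i} \cite{V}, Colliot-Th\'el\`ene and Sansuc \cite{CS}]\label{brauer}
Let $X$ be a smooth projective variety over $k$ which is stably birational to a torus $T$, split by a Galois extension with group $G$. Then
\[
\Br X/\Br k\ \cong\ \ker\Bigl(H^2(G,M_T)\to\prod_{C}H^2(C,M_T)\Bigr),
\]
where $C$ runs over the cyclic subgroups of $G$.
\end{lemma}

Given $n\ge2$, choose a Galois extension $K/k$ with group $G=(\Z/n)^2$; one exists inside a cyclotomic extension of $k$. Let $T_n$ be the torus of elements of norm one in $K$. Its character lattice fits in an exact sequence
\[
0\to\Z\to\Z[G]\to M_{T_n}\to0,
\]
so that $H^2(H,M_{T_n})\cong H^3(H,\Z)$ for every subgroup $H$ of $G$. This group is zero when $H$ is cyclic, and is $\Z/n$ when $H=G$. Thus the Fano model $X_n$ of $T_n$ given by Theorem \ref{tori} has
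\[
\Br X_n/\Br k\cong\Z/n .
\]

Each $X_n$ is geometrically rational and has a rational point. For any smooth projective variety $X$ with these two properties, the Hochschild--Serre sequence gives $\Br X/\Br k\cong H^1(k,\Pic X_{\bar k})$, and this group is additive under products. Since a product of Fano manifolds is Fano, we obtain the following.

\begin{cor}
Let $k$ be a number field. Every finite abelian group is isomorphic to $\Br X/\Br k$ for some Fano manifold $X$ over $k$ with a rational point.
\end{cor}

\end{document}
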